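# An elementary proof of the identifiability boundary for successive Blumenthal–Getoor indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aït-Sahalia and Jacod (2012) showed that, from one path of a Lévy process on a bounded interval, the leading Blumenthal–Getoor index can be identified, and that a later index can be identified exactly when it is at least half the leading one. Their proof rests on the general criterion for singularity of the laws of Lévy processes. We give a short proof of the whole theorem, boundary case included, which uses no such criterion. Identifiability comes from Chebyshev's inequality for a weighted count of jumps. Its failure comes from the Cauchy–Schwarz inequality for processes with finitely many jumps.

## 1. Introduction

Let $X$ be a real Lévy process, of which one complete path on $[0,T]$ is available, with $0<T<\infty$. Its law is determined by a triple $(b,c,F)$ through

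$$
\mathbb E[e^{izX_t}]=\exp t\Big(izb-\frac{cz^2}{2}+\int\big(e^{izx}-1-izx1_{\{|x|\le1\}}\big)F(dx)\Big).\tag{1}
$$

Suppose that near $0$ the measure $F$ is a sum of stable Lévy measures with indices $\beta_1>\beta_2>\cdots$. The question is which of these numbers the path reveals.

The first one is the index of Blumenthal and Getoor (1961), or BG index. The others were introduced by Aït-Sahalia and Jacod (2012), whose main theorem places the boundary of identifiability at $\beta_1/2$. They also estimated the indices from discrete data, and faster estimators were later found by Mies (2020). We are concerned here with the identifiability theorem only.

The original proof checks a five-part criterion for the singularity of two Lévy laws. That criterion is taken from Remark IV.4.40 of Jacod and Shiryaev (2003), where it comes out of the theory of Hellinger processes. Related criteria go back to Skorokhod (1957); see also Section 33 of Sato (1999) and, for Poisson random measures, Brown (1971) and Leskelä (2024). We know of no earlier proof of the full theorem that avoids a result of this kind.

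Two observations make such a result unnecessary. Suppose that two models first differ in their $j$th term.

The first observation is that jumps should be counted with the weight $|x|^{\beta_1/2}$. For the weighted count of jumps larger than $u$, the variance is of order $\log(1/u)$. When $\beta_j\ge\beta_1/2$, the means under the two models differ by at least a multiple of $\log(1/u)$, so Chebyshev's inequality separates the models. Aït-Sahalia and Jacod motivate their theorem by a similar comparison for unweighted counts. That comparison is inconclusive at $\beta_j=\beta_1/2$, and the weight removes the difficulty.

The second observation is that, when $\beta_j<\beta_1/2$, one need not construct a density between the two laws. Once the small jumps are removed, the likelihood ratio is a finite product with bounded second moment. This gives an inequality between finite-dimensional distributions, and the inequality survives when the small jumps are put back.

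The ingredients are classical. Separating two laws by a linear statistic is a standard device. The truncated likelihood ratio and its second moment appear in Proposition 2.1 of Last (2014), following Brown (1971), where the almost sure limit of the ratios is taken and identified as a density. We take limits only in formula (1). As a result we need no martingale convergence, no stochastic integral, and no passage from an infinite Poisson configuration back to a path.

Section 2 contains the definitions, Section 3 the statements, and Section 4 some closing comments. The proof is in the Appendix.

## 2. The model and its successive indices

We write $Q_{b,c,F}$ for the law of $X$ on the space of càdlàg functions on $[0,T]$, with the $\sigma$-field generated by the coordinates. The next two definitions are those of Aït-Sahalia and Jacod (2012), who denote the class $\mathcal C$ by $\mathcal T_3^{(1)}$.

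**Definition 1.** The class $\mathcal C$ consists of the Lévy measures

$$
F(dx)=\widetilde F(dx)+g(|x|)1_{\{0<|x|\le\eta\}}\,dx,\qquad g(x)=\sum_{i\ge1}\frac{a_i\beta_i}{x^{1+\beta_i}},\tag{2}
$$

where $\eta>0$, $\widetilde F$ is a finite measure carried by $[-\eta,\eta]^c$, and:

- the $\beta_i$ lie in $[0,2)$ and decrease to $0$, strictly as long as they are positive;
- the $a_i$ are nonnegative, $a_i>0$ if and only if $\beta_i>0$, and $0<\sum_i a_i<\infty$.

For $i\ge2$ we put $\mathcal C(i)=\{F\in\mathcal C:\beta_i\ge\beta_1/2\}$.

The $\beta_i$ are the *successive BG indices*. Note that $a_1\beta_1>0$, and that $g$ is finite, positive and decreasing on $(0,\infty)$. Lowering $\eta$ changes only $\widetilde F$, so any two members of $\mathcal C$ can be written with the same $\eta$.

**Definition 2.** A function $H$ is *identifiable* on a set of Lévy measures if, for all $F,F'$ in this set with $H(F)\ne H(F')$, we have $Q_{b,c,F}\perp Q_{b',c',F'}$ for all $b,b'\in\mathbb R$ and $c,c'\ge0$.

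Apart from (1), we use two basic facts about Lévy processes [see Sections 4 and 19 of Sato (1999)].

**(P1)** If $\varphi$ is bounded, Borel and zero near $0$, then $\sum_{t\le T}\varphi(\Delta X_t)$ is a compound Poisson variable with mean $T\int\varphi\,dF$ and variance $T\int\varphi^2\,dF$.

**(P2)** If $F$ has finite total mass $\lambda>0$, then $Q_{b,c,F}$ is the law of

$$
Y_t=\Big(b-\int_{\{|x|\le1\}}x\,F(dx)\Big)t+\sqrt c\,W_t+\sum_{k=1}^N\xi_k1_{\{\tau_k\le t\}}.\tag{3}
$$

Here $W$ is a Brownian motion, $N$ is Poisson with mean $T\lambda$, the $\xi_k$ have law $F/\lambda$, the $\tau_k$ are uniform on $[0,T]$, and all of these are independent.

## 3. Identifiability from a complete path

The following is Theorem 1 of Aït-Sahalia and Jacod (2012).

**Theorem 1.**

(i) *The functions $\beta_1$ and $a_1$ are identifiable on $\mathcal C$.*

(ii) *Let $i\ge2$. Both $\beta_i$ and $a_i$ are identifiable on $\mathcal C(i)$, and neither is identifiable on $\mathcal C\setminus\mathcal C(i)$.*

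We obtain it from a statement about pairs. Let $F,F'\in\mathcal C$ be written with the same $\eta$, with primes marking the quantities attached to $F'$. Suppose that the sequences $(\beta_i,a_i)$ and $(\beta_i',a_i')$ differ, and let $j$ be the first index at which they do. Exchanging $F$ and $F'$ if needed, we assume

$$
\beta_j>\beta_j',\qquad\text{or}\qquad\beta_j=\beta_j'\ \text{ and }\ a_j>a_j'.\tag{4}
$$

**Proposition 1.**

(a) *If $\beta_j\ge\beta_1/2$, then $Q_{b,c,F}\perp Q_{b',c',F'}$ for all $b,b',c,c'$.*

(b) *If $\beta_j<\beta_1/2$ and $\widetilde F=\widetilde F'$, then $Q_{b,c,F}$ and $Q_{b,c,F'}$ are equivalent for all $b,c$. More precisely,*

$$
\chi=\frac{2}{a_1\beta_1}\int_0^\eta\big(g(x)-g'(x)\big)^2x^{1+\beta_1}\,dx
$$

*is finite, and every event $A$ satisfies*

$$
Q_{b,c,F'}(A)^2\le e^{T\chi}\,Q_{b,c,F}(A),\tag{5}
$$

*as well as the same inequality with $F$ and $F'$ exchanged.*

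The two remarks below are not used in the proof of Theorem 1.

**Remark 1.** If $\beta_j<\beta_1/2$ but $\widetilde F\ne\widetilde F'$, the laws are still not singular for a suitable choice of drift. Put $\widehat b=b-\int_{\{|x|\le1\}}x\,\widetilde F(dx)$. A process with triple $(b,c,F)$ is the sum of one with triple $(\widehat b,c,F-\widetilde F)$ and an independent compound Poisson process, which vanishes on $[0,T]$ with probability $e^{-T\widetilde F(\mathbb R)}$. Hence

$$
Q_{b,c,F}\ge e^{-T\widetilde F(\mathbb R)}\,Q_{\widehat b,c,F-\widetilde F}.
$$

Choose $b'$ so that $\widehat b'=\widehat b$. By (b), the laws $Q_{b,c,F}$ and $Q_{b',c,F'}$ then dominate positive multiples of two equivalent probabilities, so they are not singular. The condition in (a) is therefore necessary as well as sufficient.

**Remark 2.** The original paper notes that positive and negative jumps may be given separate expansions. Our proof also covers this case. For the positive family, say, one keeps only positive jumps in step (2) of the Appendix, and takes $F=F'$ off $(0,\eta]$ in step (3). The reweighted process in that step then has $b+\int_{(u,1]}x\,(F'-F)(dx)$ in place of $b$. This converges as $u\to0$, by (6) and because $\beta_j<\beta_1/2<1$. Step (4) then applies with the limit as the drift attached to $F'$.

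## 4. Conclusions

Both sides of the boundary follow from second moments of quantities involving finitely many jumps. The proof also gives an explicit test at and above the boundary, and the explicit bound (5) below it. It treats $c=0$ and $c>0$ together, and likewise finite and infinite expansions. It does not address rates of estimation from discrete observations.

## Appendix: Proofs of Proposition 1 and Theorem 1

**(1) The two densities near $0$.** By (4) we have $\beta_j>0$, and all $\beta_i,\beta_i'$ with $i>j$ are strictly smaller than $\beta_j$. The terms with $i<j$ cancel in $g-g'$. Since $\sum_i(a_i+a_i')<\infty$, dominated convergence gives, as $x\downarrow0$,

$$
x^{1+\beta_1}g(x)\to a_1\beta_1,\qquad x^{1+\beta_j}\big(g(x)-g'(x)\big)\to\beta_j\big(a_j-a_j'1_{\{\beta_j'=\beta_j\}}\big)>0.
$$

We can thus fix $\delta\in(0,1\wedge\eta)$ and $K\ge1$ such that, for $0<x\le\delta$,

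$$
g'(x)\le g(x)\le\frac{K}{x^{1+\beta_1}},\qquad\frac{1}{Kx^{1+\beta_j}}\le g(x)-g'(x)\le\frac{K}{x^{1+\beta_j}}.\tag{6}
$$

**(2) Proof of (a).** Write $Q=Q_{b,c,F}$ and $Q'=Q_{b',c',F'}$. Set $u_n=\delta e^{-n^2}$ and

$$
S_n=\sum_{t\le T}|\Delta X_t|^{\beta_1/2}\,1_{\{u_n<|\Delta X_t|\le\delta\}},
$$

and let $m_n,m_n'$ be the means of $S_n$ under $Q,Q'$. By (P1), (6) and $\beta_j\ge\beta_1/2$,

$$
m_n-m_n'=2T\int_{u_n}^\delta x^{\beta_1/2}\big(g(x)-g'(x)\big)\,dx\ge\frac{2T}{K}\int_{u_n}^\delta\frac{dx}{x}=\frac{2Tn^2}{K}.
$$

Under either law, the variance of $S_n$ is at most $2T\int_{u_n}^\delta x^{\beta_1}g(x)\,dx\le2TKn^2$. For $A_n=\{S_n>(m_n+m_n')/2\}$, Chebyshev's inequality therefore bounds both $Q(A_n^c)$ and $Q'(A_n)$ by $2K^3/(Tn^2)$. By the Borel–Cantelli lemma, $\limsup_nA_n$ has probability $1$ under $Q$ and $0$ under $Q'$.

**(3) Proof of (b), with the small jumps removed.** By (6), the integrand in $\chi$ is at most $K^2x^{\beta_1-2\beta_j-1}$ on $(0,\delta]$, and it is bounded on $[\delta,\eta]$. Since $\beta_j<\beta_1/2$, we get $\chi<\infty$.

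We have $F'(dx)=f(x)F(dx)$, where $f(x)=g'(|x|)/g(|x|)$ for $0<|x|\le\eta$ and $f=1$ elsewhere. As $j\ge2$, both $g(x)$ and $g'(x)$ are at least $a_1\beta_1x^{-1-\beta_1}$. Hence

$$
\int(f-1)^2\,dF=2\int_0^\eta\frac{(g-g')^2}{g}\,dx\le\chi,\tag{7}
$$

and the same bound holds with $F$ and $F'$ exchanged. The rest of the argument does not use the ordering (4), so it suffices to prove (5).

For $u\in(0,\eta)$, let $F_u,F_u'$ be the restrictions of $F,F'$ to $\{|x|>u\}$, with total masses $\lambda,\lambda'$. Construct $Y$ as in (3) from the triple $(b,c,F_u)$, and set

$$
L=e^{T(\lambda-\lambda')}\prod_{k=1}^Nf(\xi_k).
$$

Weighting by $L$ turns

$$
\mathbb P(N=n,\ \xi_1\in dx_1,\dots,\xi_n\in dx_n)=e^{-T\lambda}\frac{T^n}{n!}\prod_{k=1}^nF_u(dx_k)\tag{8}
$$

into the same expression with $\lambda'$ and $F_u'$. It changes neither the law of $(W,(\tau_k))$ nor its independence from $(N,\xi_1,\dots,\xi_N)$. The linear term in (3) is the same for $F_u$ and $F_u'$, because $F_u-F_u'$ is symmetric. Thus $Y$ has law $Q_{b,c,F_u'}$ under the probability $L\cdot\mathbb P$.

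Summing over $n$ in (8) and using (7), we find

$$
\mathbb E[L^2]=\exp T\Big(\lambda-2\lambda'+\int f^2\,dF_u\Big)=\exp\Big(T\int(f-1)^2\,dF_u\Big)\le e^{T\chi}.
$$

For any bounded measurable function $\psi$ of the path, the Cauchy–Schwarz inequality now gives

$$
\Big(\int\psi\,dQ_{b,c,F_u'}\Big)^2=\big(\mathbb E[L\,\psi(Y)]\big)^2\le e^{T\chi}\int\psi^2\,dQ_{b,c,F_u}.\tag{9}
$$

**(4) End of the proof of (b).** Write $Q=Q_{b,c,F}$ and $Q'=Q_{b,c,F'}$. As $u\to0$, the characteristic functions (1) for $F_u$ and $F_u'$ tend to those for $F$ and $F'$, by dominated convergence. Since increments are independent, the finite-dimensional distributions converge too. So (9) yields

$$
\Big(\int\psi\,dQ'\Big)^2\le e^{T\chi}\int\psi^2\,dQ\tag{10}
$$

whenever $\psi$ is a bounded continuous function of finitely many coordinates. Such functions are dense in $L^2(Q+Q')$, because the coordinates generate the $\sigma$-field, and both sides of (10) are continuous on that space. We may therefore take $\psi=1_A$, which gives (5). Proposition 1 is proved.

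**(5) Proof of Theorem 1.** If $F,F'\in\mathcal C$ differ in $\beta_1$ or $a_1$, then $j=1$ and (a) applies. If $F,F'\in\mathcal C(i)$ differ in $\beta_i$ or $a_i$, then $j\le i$, so $\beta_j\ge\beta_i\ge\beta_1/2$ and (a) applies again.

For the negative claim, take any $F'\in\mathcal C\setminus\mathcal C(i)$ with $\beta_{i-1}'>0$, for instance one with $\beta_k'=a_k'=3^{-k}$ for all $k$. Define $F$ by changing only the $i$th term of (2), choosing

$$
\beta_i'<\beta_i<\beta_{i-1}'\wedge\frac{\beta_1'}{2},\qquad a_i=a_i'+1.
$$

Then $F\in\mathcal C\setminus\mathcal C(i)$, and it differs from $F'$ in both $\beta_i$ and $a_i$. By (b) with $j=i$, the laws $Q_{b,c,F}$ and $Q_{b,c,F'}$ are equivalent, hence not singular. $\square$
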